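# The bireflective subcategories of multicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisani proved that sequential multicategories are both reflective and coreflective among symmetric multicategories. We determine all full sub-2-categories with this property. They form a single infinite chain, whose least member is Pisani's. Only three members come from the Boardman–Vogt tensor product. For cartesian multicategories, in contrast, every such sub-2-category comes from the tensor product, and they correspond to the idempotent Lawvere theories.

## 1. Introduction

Multicategories are small, symmetric and set-valued. With functors and natural transformations they form a 2-category $\mathbf{sMlt}$. An *operad* is a multicategory with one object. We write $X_-$ for the category of unary arrows of $X$, and we use three basic operads:

- $\eta$, which has only an identity arrow;
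- $U$, which has in addition one nullary arrow;
- $\mathrm{Com}$, the terminal operad.

The Boardman–Vogt tensor product $\otimes$ has unit $\eta$ and internal hom $[-,-]$.

For a category $C$, put $C_\blacktriangleright(x_1,\dots,x_k;y)=\prod_i C(x_i,y)$. The multicategories isomorphic to some $C_\blacktriangleright$ are called *sequential*, and they form $\mathbf{Seq}$.

Call a full, isomorphism-closed sub-2-category **bireflective** if its inclusion has a left and a right 2-adjoint. Call $\eta\to A$ *idempotent* if the induced map $A\to A\otimes A$ is invertible. In that case the $X$ for which $X\to A\otimes X$ is invertible form a bireflective subcategory, with reflection $A\otimes-$ and coreflection $[A,-]$ (cf. [L, §4.8.2]). Such subcategories are called **smashing**.

### Known results

Pisani's main theorem [P, §3] says that a multicategory is sequential exactly when it has a central unital magma, and that $\mathbf{Seq}$ is the smashing subcategory given by $\mathrm{Com}$. This extends a theorem of Fox [F]. Pisani also proves that preadditive categories are smashing in the 2-category $\mathbf{fpMlt}$ of cartesian multicategories [P, §4].

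Such localizations are now known in many settings. Lurie [L, §§2.3.1, 2.4.3] and Schlank–Yanovski [SY] treat unital and cocartesian $\infty$-operads and the Eckmann–Hilton argument. Stewart [S] proves that almost unital weak $\mathcal N_\infty$-operads are idempotent and describes the associated localizations. Carmeli–Kapon–Nissan [CKN] obtain cocartesian smashing localizations for monoidal categories internal to an $\infty$-topos. In another direction, Dubey–Liu [DL] construct both adjoints to arity truncation of unital $\infty$-operads.

These results construct particular adjunctions. To my knowledge, no classification of the bireflective subcategories was known, even for ordinary multicategories.

### New results

A multicategory $X$ is *unital* if each object $x$ has exactly one nullary arrow $0_x$. Substituting $0$ in all inputs but one gives the *components* of an arrow. For $1\le n\le\infty$, let $\mathbf{Seq}_n$ consist of the unital $X$ for which the component maps
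$$X(x_1,\dots,x_k;y)\longrightarrow\prod_i X(x_i;y)$$
are bijective for all finite $k\le n$. Thus $\mathbf{Seq}_1$ consists of all unital multicategories, and $\mathbf{Seq}_\infty=\mathbf{Seq}$.

In a member of $\mathbf{Seq}_2$, each object has a unique arrow $m_x:x,x\to x$ with identity components. Let $\mathbf{Seq}_2^{a}$ consist of the members in which every $m_x$ is associative.

**Theorem A.** *The bireflective subcategories of $\mathbf{sMlt}$ are exactly*
$$\mathbf{sMlt}\supsetneq\mathbf{Seq}_1\supsetneq\mathbf{Seq}_2\supsetneq\mathbf{Seq}_2^{a}\supsetneq\mathbf{Seq}_3\supsetneq\mathbf{Seq}_4\supsetneq\cdots\supsetneq\mathbf{Seq}.$$
*The smashing ones are $\mathbf{sMlt}$, $\mathbf{Seq}_1$ and $\mathbf{Seq}$.*

**Corollary.** *The closure of any class of multicategories under limits, colimits, and powers and copowers by categories is the least member of this chain containing the class. In particular, any one non-unital multicategory generates all of $\mathbf{sMlt}$.*

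**Theorem B.** *Every bireflective subcategory of $\mathbf{fpMlt}$ is smashing. These subcategories correspond bijectively to the isomorphism classes of Lawvere theories $T$ for which $T\to T\otimes T$ is invertible. Those consisting of preadditive categories correspond to the rigs $A$ for which $A\to A\otimes_{\mathbb N}A$ is bijective.*

Subrings of $\mathbb Q$ already give continuum many examples in Theorem B. The requirement of 2-adjoints matters in Theorem A: the $C_\blacktriangleright$ with $C$ discrete are reflective and coreflective in the underlying 1-category. We make no claim about $\infty$-operads.

The main work is to show that the list in Theorem A is complete. The key step shows that an arrow which cannot be built from arrows of lower arity forces an operad of hypergraphs into the subcategory.

## 2. Faces and hypergraphs

We index inputs by finite sets, and write $a\circ b$ for substitution of $b$ in one input of $a$.

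Let $g$ be an arrow with input set $I$ in a unital multicategory. For $T\subseteq I$, the *face* $g|_T$ is obtained by substituting $0$ outside $T$. Suppose that $h_i$ has input set $J_i$, that $S\subseteq\bigsqcup_i J_i$, and that $I_S=\{i:S\cap J_i\neq\emptyset\}$. Uniqueness of nullary arrows gives
$$\big(g(h_i)_{i\in I}\big)\big|_S=g|_{I_S}\big(h_i|_{S\cap J_i}\big)_{i\in I_S}.\tag{1}$$
In particular, for unital $X$, functors $X\to C_\blacktriangleright$ correspond to functors $X_-\to C$.

An arrow is *decomposable* if, up to relabelling inputs, it is $a\circ b$ with both arities at least $2$. A unital operad is *reduced* if its only unary arrow is the identity.

For $k\ge2$, let $H_k(I)$ be the set of $k$-uniform hypergraphs on $I$. Declare a $k$-set $S$ to be an edge of $g(h_i)$ if it is an edge of some $h_i$, or if $|I_S|=k$ and $I_S$ is an edge of $g$. In an iterated composite along a tree, this says that the $k$ leaves enter some vertex through $k$ distinct inputs which form an edge there. So composition is associative, and $H_k$ is a reduced operad. Its faces are induced subhypergraphs. It is an instance of the coskeletal construction of [DL].

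A **$k$-marking** of a unital multicategory is a $\{0,1\}$-valued function on its $k$-ary arrows which

- is invariant under relabelling and under composition with unary arrows on either side, and
- vanishes on decomposable arrows.

For example, in a reduced operad the indicator of the indecomposable $k$-ary arrows is a marking.

**Lemma 1.** *For unital $X$, functors $X\to H_k$ correspond bijectively to $k$-markings of $X$.*

*Proof.* Identify $H_k(k)$ with $\{0,1\}$, where $1$ is the single edge. A functor restricts to a marking. It is determined by this marking because it preserves faces.

Given a marking $\chi$, send $g$ to $\{S:|S|=k,\ \chi(g|_S)=1\}$. For $|S|=k$, the right side of (1) is decomposable unless $|I_S|$ is $1$ or $k$. In those two cases, invariance under unary arrows gives the two clauses defining composition in $H_k$. ∎

The next proof adapts the modular decomposition of graphs (see [MR]).

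**Lemma 2.** *In a reduced operad, two decomposable arrows of arity at least $4$ with the same proper faces are equal.*

*Proof.* Let $g$ have input set $I$. Call a nonempty $A\subseteq I$ a *module* of $g$ if $g=a\circ b$ where $b$ has input set $A$. Then $b=g|_A$, and $a=g|_{(I\setminus A)\cup\{s\}}$ for any $s\in A$. Call $A$ *nontrivial* if $2\le|A|<|I|$. An arrow is determined by a nontrivial module and its proper faces.

By (1), a nonempty intersection of a module with $T$ is a module of $g|_T$. By associativity, a module of $b$ is a module of $g$. Likewise a module $B$ of $a$ gives the module $B$ of $g$ if $s\notin B$, and the module $A\cup B$ if $s\in B$.

Let $g,g'$ have the same proper faces and nontrivial modules $A,A'$ respectively. Restricting $A'$ to the faces $b$ and $a$ shows that the following are modules of $g$:

- $A\cap A'$ and $A\cup A'$, if $A\cap A'\ne\emptyset$ (for the union take $s\in A\cap A'$);
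- $A'\setminus A$, if neither set contains the other (take $s\in A\setminus A'$).

The symmetric statements hold for $g'$. It suffices to find a common nontrivial module.

If $A\cap A'=\emptyset$, take $A'$. If $|A\cap A'|\ge2$, take $A\cap A'$. If $|A\cap A'|=1$ and $A\cup A'\ne I$, take $A\cup A'$. In the remaining case, since $|I|\ge4$, we may assume by symmetry that $|A'\setminus A|\ge2$. Replacing $A$ by $A'\setminus A$ then reduces to the second case. ∎

## 3. The members of the chain are bireflective

Let $[1]$ be the arrow category. The copower of $X$ by $C$ is $C_\blacktriangleright\times X$ [P, §3]. The power $X^{[1]}$ has the unary arrows of $X$ as objects and commuting squares as arrows. Natural transformations into $X$ are functors into $X^{[1]}$. Hence a reflection is a 2-adjoint if the subcategory is closed under this power, and dually for coreflections.

**Reflections.** Each class in the chain is defined by unique extension along a set of functors: these adjoin a nullary arrow, adjoin an arrow with prescribed components, or impose associativity. Such classes in a locally presentable category are reflective [AR, Chapter 1].

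Each class is closed under $X\mapsto X^{[1]}$. Indeed, in a member of $\mathbf{Seq}_n$, a square of arity at most $n$ commutes exactly when its component squares do. Associativity is inherited.

**Coreflections.** The unital coreflection of $X$ has as objects the objects of $X$ with a chosen nullary arrow. Its arrows are those preserving the choices.

So let $X$ be unital, and let $\mathcal T$ be $\mathbf{Seq}_n$ with $n\ge2$, or $\mathbf{Seq}_2^a$ with $n=2$. Define $X'$ as follows.

- An object is a pair $(x,m)$, where $m:x,x\to x$ is commutative with identity components. We require $m$ to be associative unless $\mathcal T=\mathbf{Seq}_2$.
- An arrow is an arrow of $X$ whose components are homomorphisms, and each of whose faces of arity at most $n$ is the sum of its components, formed using $m$ on the output.

By (1), these arrows are closed under composition. They include all sums of at most $n$ homomorphisms, so $X'\in\mathcal T$. For $Y\in\mathcal T$, a functor $F:Y\to X$ has the unique lift $y\mapsto(Fy,Fm_y)$.

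In both constructions natural transformations lift uniquely too, because naturality at $0_y$ and $m_y$ makes their components homomorphisms.

**Strictness.** The successive inclusions are strict, as witnessed by $\eta$, by $U$, by the operad of commutative unital magmas, and by $H_3,H_4,\dots$.

## 4. The reflection of a single object

In Sections 4–6, $\mathcal S\subseteq\mathbf{sMlt}$ is bireflective, with reflection $L$ and coreflection $R$. It is closed under limits, colimits, retracts and copowers. It contains $\mathrm{Com}$, and therefore contains $\mathbf{Seq}$. Put $E=L\eta$.

**Lemma 3.** *$\mathcal S$ is closed under full sub-multicategories, and $E$ is an operad. Every object of a member of $\mathcal S$ has exactly one $E$-algebra structure, and every unary arrow is a homomorphism.*

*Proof.* The copower of the terminal object by the free-standing isomorphism has two objects and singleton hom-sets. Every full sub-multicategory is the equalizer of two functors into it.

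Let $E'\subseteq E$ be full on the image of $\eta$. Since $E'\in\mathcal S$, the identity of $E$ factors through $E'$, so $E'=E$. The last assertion restates the isomorphism of categories $\mathbf{sMlt}(E,X)\cong X_-$ for $X\in\mathcal S$. ∎

We call the operations of these structures *$E$-operations*. By uniqueness, functors between members of $\mathcal S$ preserve them.

**Lemma 4.** *Either $E=\eta$, or $E=U$, or $E$ is reduced with $E(2)\neq\emptyset$. In the last two cases $\mathcal S\subseteq\mathbf{Seq}_1$.*

*Proof.* Suppose $E$ has no arrows of arity at least $2$. Sending all unary arrows to the identity and all nullary arrows to a chosen one defines an endomorphism, which must be the identity. So $E$ is $\eta$ or $U$. In the latter case, uniqueness of $U$-structures is unitality.

Now suppose $E$ has an arrow of arity at least $2$. If $E(0)=\emptyset$, let $M$ be the multiplicative monoid $\{0,1\}$. Send unary arrows to $1$ and all others to $(0,\dots,0)$. This is a functor $E\to M_\blacktriangleright$ different from the one factoring through $\mathrm{Com}$, contradicting Lemma 3. Hence $E(0)\ne\emptyset$, and so there is some $m\in E(2)$.

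For $c,d\in E(0)$, the unary arrows $m(c,-)$ and $m(-,d)$ preserve constants. Thus $d=m(c,d)=c$, and $E$ is unital. The component functor $E\to E(1)_\blacktriangleright$ must equal the one factoring through $\mathrm{Com}$, so $E$ is reduced.

Finally, let $c$ be a nullary arrow in any member of $\mathcal S$. Since $m(c,-)$ is a homomorphism, $c=m(c,0)=0$. ∎

Let $C_J$ be the free multicategory on one arrow $(x_j)_{j\in J}\to y$. Every multicategory is an iterated colimit of copies of $\eta$ and the $C_J$. Every unital one is therefore an iterated colimit of copies of $U$ and the unital reflections $\overline C_J$.

**Proposition 5.** *If $E=\eta$ then $\mathcal S=\mathbf{sMlt}$. If $E=U$ then $\mathcal S=\mathbf{Seq}_1$.*

*Proof.* Fix $J$. Let $\mathbb F$ be the category of finite sets $I$ with a colouring $c:I\to J$, and colour-preserving maps. Let $\mathbb I\subseteq\mathbb F$ consist of the bijections if $E=\eta$, and of the injections if $E=U$.

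Let $A$ be a presheaf on $\mathbb I$, with $A(\emptyset)$ a singleton if $E=U$. Define $B(A)$ to have objects $x_j$ and $y$, identity arrows, and the set $A(I)$ of arrows $(x_{c(i)})_{i\in I}\to y$. If $E=U$, add nullary arrows $0_{x_j}$, acting by restriction. The construction $B$ preserves equalizers. It also preserves connected colimits: a functor out of $B(A)$ is a choice of images for the objects and the $0_{x_j}$, together with a presheaf map out of $A$.

For $S\in\mathbb F$, let $C$ be the free category on arrows $s:x_{c(s)}\to a$ for $s\in S$, and $w:a\to y$. Glue $\mathrm{Com}$ to $C_\blacktriangleright\times E$ along the copy of $E$ at $a$. The result lies in $\mathcal S$. Its arrows $(x_{c(i)})_{i\in I}\to y$ are the composites $w\circ\sum_i s_i$ with $(s_i)\in\mathbb F(I,S)$. These are distinct because their images in $C_\blacktriangleright$ are distinct. Deleting $a$ shows that $B(\mathbb F(-,S))\in\mathcal S$.

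A presheaf $A$ on $\mathbb F$ with $A(\emptyset)$ a singleton is a connected colimit of representables. So $B(A)\in\mathcal S$ for all such $A$, restricted to $\mathbb I$. This applies to the terminal presheaf $1$, and to the presheaf $G$ of simple graphs under pullback.

If $E=U$, consider two maps $1\to G$ over $\mathbb I$: the empty graph, and the graph joining distinct points of the same colour. They agree exactly on injective colourings. Their equalizer gives $\overline C_J\in\mathcal S$.

If $E=\eta$, then $B(\emptyset)$ is a coproduct of copies of $\eta$, so $B(1\sqcup1)=B(1)\sqcup_{B(\emptyset)}B(1)$ lies in $\mathcal S$. Since $\mathbb I$ is a groupoid, there are two maps $1\to1\sqcup1$ agreeing exactly on bijective colourings. Their equalizer gives $C_J\in\mathcal S$. ∎

## 5. Generic arrows

Assume now that $E$ is reduced, and fix $m\in E(2)$. Then every $E(I)$ is nonempty.

An arrow in a member of $\mathcal S$ is *standard* if it is $e(u_i)_{i\in I}$ with $e$ an $E$-operation and the $u_i$ unary. Its components are then the $u_i$. By Lemma 3, the standard arrows form a sub-multicategory.

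Put $K_J=LC_J$, with generic arrow $\gamma_J:(x_j)_{j\in J}\to y$. For $X\in\mathcal S$, functors $K_J\to X$ classify arrows of $X$ with input set $J$. A numerical subscript $k$ stands for $\{1,\dots,k\}$.

Taking $X=C_\blacktriangleright$ for all $C$ identifies $(K_J)_-$. Its objects are the distinct objects $x_j$ and $y$, and its only non-identity arrows are the components $x_j\to y$ of $\gamma_J$.

**Lemma 6.** *Let $Y\subsetneq K_J$ be a sub-multicategory containing the standard arrows. Let $k$ be the least arity of an arrow outside $Y$. Then $k\geq 2$, and the indicator of the $k$-ary arrows outside $Y$ is a marking.*

*Proof.* Glue copies of $[1]_\blacktriangleright\times E$ to $K_J$ along $E$, adding new objects and homomorphisms $v_j:x_j'\to x_j$ and $w:y\to y'$. This gives $K'\in\mathcal S$, with a functor $\pi:K'\to K_J$ collapsing the $v_j$ and $w$. The arrow $w\gamma_J(v_j)_j$ is classified by a functor $\iota:K_J\to K'$. It satisfies $\pi\iota=\mathrm{id}$ and takes values in the primed objects.

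Inspecting the generators of $K'$ shows that every arrow into $x'_j$ is an $E$-operation. Every arrow into $y'$ is an $E$-operation applied to identities and to arrows $wh$, where $h$ has no input $y'$.

Apply this to $\iota g$ and then apply $\pi$. We find that an arrow $g$ of $K_J$ into $x_j$ is an $E$-operation. An arrow $g$ into $y$ is, up to relabelling,
$$e(h_1,\dots,h_r,\mathrm{id}_y,\dots,\mathrm{id}_y),$$
where $e$ is an $E$-operation and no $h_i$ has an input $y$.

Nullary and unary arrows are standard, so $k\ge2$. Let $g\notin Y$ have arity $k$. Its output is $y$. It has no input $y$, since otherwise all the $h_i$ would have arity less than $k$, forcing $g\in Y$. So the only unary arrows composable with $g$ are identities.

Since $Y$ is closed under composition with unary arrows, the indicator is invariant. Decomposable $k$-ary arrows lie in $Y$ by minimality. ∎

**Lemma 7.** *Let $n\ge2$, with $\mathcal S\subseteq\mathbf{Seq}_{n-1}$ and $\mathcal S\not\subseteq\mathbf{Seq}_n$. Then $K_n$ has an $n$-marking which is $1$ on $\gamma_n$ and $0$ on standard arrows.*

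*Proof.* All arrows of arity less than $n$ are standard. If $\gamma_n$ were standard, there would be a fixed $e\in E(n)$ such that every $n$-ary arrow in every member of $\mathcal S$ is $e$ applied to its components. That would give $\mathcal S\subseteq\mathbf{Seq}_n$. Now apply Lemma 6 to the standard arrows. ∎

Fix $k\ge2$. For unital $X$, let $QX$ be the set of $k$-ary arrows together with a base point $*$, modulo relabelling, composition with unary arrows, and identification of decomposable arrows with $*$. This is functorial in $X$, and $k$-markings are maps $QX\to\{0,1\}$ sending $*$ to $0$.

By the two adjunctions and Lemma 1, arrows of $RH_k$ with input set $J$ correspond to $k$-markings of $K_J$. Faces are given by restriction along the functors $d_T:K_T\to K_J$ classifying $\gamma_J|_T$.

The zero marking of $\mathrm{Com}$ lifts to a functor $\mathrm{Com}\to RH_k$. Let $P\subseteq RH_k$ be full on its object, and write $z_J\in P(J)$ for the images of its operations. Then $P\in\mathcal S$. The category $(RH_k)_-\cong\mathbf{sMlt}(E,H_k)$ is discrete, so $P$ is reduced.

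For $|J|\ge2$, put
$$N_J=QK_J\setminus\bigcup_{T\subsetneq J}d_T(QK_T).$$
These sets are preserved by relabelling $J$.

**Lemma 8.**

(a) *Let $|J|\ge2$, and let $p_T\in P(T)$, for $T\subsetneq J$, be compatible under faces. For every $\nu:N_J\to\{0,1\}$ there is exactly one $p\in P(J)$ with these faces whose marking restricts to $\nu$.*

(b) *If $[\gamma_k]\notin N_k$, then $[\gamma_k]=[m(\gamma_k|_T,\mathrm{id}_y)]$ for some $T$ of size $k-1$.*

*Proof.* We use retractions, as in Trnková's argument that set functors preserve nonempty finite intersections [T].

For $T\subseteq J$, choose $e\in E(J\setminus T)$. Let $r_T:K_J\to K_T$ classify $m(\gamma_T,e)$, where $e$ acts on $y$. Then $r_Td_T=\mathrm{id}$, so $d_T$ is injective on $Q$. For $S\subseteq J$, the functor $r_Td_S$ classifies $m(\gamma_T|_{S\cap T},e|_{S\setminus T})$. It therefore factors through $K_{S\cap T}\to K_T$.

(a) Suppose $d_S\alpha=d_T\beta$ in $QK_J$. Then $\beta=r_Td_S\alpha$ comes from an element of $QK_{S\cap T}$. By injectivity of $d_S$, so does $\alpha$, from the same element. Hence $p_S(\alpha)=p_T(\beta)$.

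The $p_T$ thus glue on the complement of $N_J$, and together with $\nu$ they define a unique marking. The corresponding arrow lies in $P$ because its unary faces do.

(b) The class $[\gamma_k]$ lies in the image of some $d_T$ with $|T|=k-1$. It is therefore fixed by $d_Tr_T$. ∎

Let $b_j\in P(j)$ have proper faces $z_T$ and $\nu=1$. It is fixed by all permutations, and $b_j\ne z_j$ exactly when $N_j\neq\emptyset$.

**Lemma 9.** *For $j\ge3$ there is a functor $s_j:H_j\to P$ sending the single edge to $b_j$.*

*Proof.* In arities at most $j$, let $s$ send the edge to $b_j$ and the empty hypergraphs to the $z_T$. This respects relabelling, faces, and composition within those arities.

Suppose $s$ has been defined with these properties through arity $r\ge j$, and let $g$ have arity $r+1\ge4$.

If $g=a\circ b$ is decomposable, put $s(g)=s(a)\circ s(b)$. By (1), its proper faces are the $s(g|_T)$. By Lemma 2, it is independent of the decomposition.

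If $g$ is indecomposable, let $s(g)$ be given by Lemma 8(a), with faces $s(g|_T)$ and $\nu=0$.

Both definitions commute with relabelling, and the required properties now hold through arity $r+1$. ∎

**Proposition 10.** *If $k\ge3$ and some member of $\mathcal S$ has a nonzero $k$-marking, then $H_k\in\mathcal S$.*

*Proof.* Classifying an arrow marked $1$ shows that $[\gamma_k]\neq *$. Since $k\ge3$, the arrow $m(\gamma_k|_T,\mathrm{id}_y)$ in Lemma 8(b) is decomposable. Hence $[\gamma_k]\in N_k$.

The counit $\varepsilon:P\to H_k$ therefore sends $b_k$ to the edge. By Lemma 1, $\varepsilon s_k=\mathrm{id}$. So $H_k$ is a retract of $P\in\mathcal S$. ∎

**Proposition 11.** *$\mathcal S\subseteq\mathbf{Seq}_2$.*

*Proof.* Suppose not, and form $P$ with $k=2$. Lemmas 7 and 8(b) give $N_2\ne\emptyset$. So $b=b_2$ and $z=z_2$ are distinct commutative binary operations of $P$.

The ternary operation $\big(z(b(1,2),3),\ z(1,b(2,3))\big)$ of $P\times P$ has binary faces $(b,z)$, $(z,b)$ and $(z,z)$. A decomposable ternary operation has two equal binary faces, so this one is indecomposable. Thus there is a functor $\chi:P\times P\to H_3$ whose image contains the edge.

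The functors $s_3\chi$ and $P\times P\to\mathrm{Com}\to P$ agree on binary arrows. By Lemma 1 they agree after the counit $RH_2\to H_2$. Since $P\times P\in\mathcal S$, they are equal. Hence $b_3=z_3$, which means $N_3=\emptyset$.

By Lemma 8(a), ternary operations of $P$ are now determined by their proper faces. So $b$ is associative, and it defines a second functor $\mathrm{Com}\to P$. Composing with $E\to\mathrm{Com}$ gives two $E$-structures on the object of $P$, which differ at $m$. This contradicts Lemma 3. ∎

## 6. Proof of Theorem A

We keep the assumptions of Section 5 and suppose $\mathcal S\ne\mathbf{Seq}$. Let $n$ be least with $\mathcal S\not\subseteq\mathbf{Seq}_n$. By Proposition 11, $n\ge3$. Put
$$\mathcal T=\begin{cases}\mathbf{Seq}_2^a&\text{if $n=3$ and $m$ is associative in $E$,}\\ \mathbf{Seq}_{n-1}&\text{otherwise.}\end{cases}$$
Then $\mathcal S\subseteq\mathcal T$. We prove equality.

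**Step 1: $H_k\in\mathcal S$ for every $k\ge n$.** For $k=n$, use Lemma 7 and Proposition 10.

For $k>n$, the complete hypergraph in $H_n(k)$ is indecomposable. Indeed, in a decomposable $a\circ b$, an $n$-set containing two inputs of $b$ and an input outside $b$ is not an edge. So $H_n$ has a nonzero $k$-marking, and Proposition 10 applies again.

**Step 2: $K_J$ is generated by $\gamma_J$ and the operations $0$ and $m$ on its objects.** For $k<n$, the set $E(k)$ is a singleton, so its element is generated by $0$ and $m$. An indecomposable operation of arity $k\ge n$ would give two functors $E\to H_k$, contradicting Lemma 3. So $0$ and $m$ generate $E$.

The sub-multicategory $Y\subseteq K_J$ generated by the stated arrows therefore contains all standard arrows. In particular it contains all arrows of arity less than $n$.

If $Y\neq K_J$, Lemma 6 gives a nonzero $k$-marking vanishing on $Y$, with $k\ge n$. This marking and the zero marking give two functors $K_J\to H_k$ sending $\gamma_J$ to the empty hypergraph. That is impossible, since $H_k\in\mathcal S$.

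**Step 3: every relation among these generators holds throughout $\mathcal T$.** A formal term in $\gamma_J$, $0$ and $m$ can be evaluated at any arrow with input set $J$ in any member of $\mathcal T$. Let $t,t'$ be terms with the same input and output objects which are equal in $K_J$. They have equal values throughout $\mathcal S$. We may assume they have at least one input.

The following rewritings preserve values in $\mathcal T$.

1. Absorb all subterms without inputs. This replaces occurrences of $\gamma_J$ by faces $\gamma_J|_T$.
2. Replace each face with $2\le|T|<n$ by a sum of its components.
3. Move the components to the leaves, using that they are homomorphisms.

The result is a rooted tree with labelled leaves. It has binary vertices $m$ and *large* vertices $\gamma_J|_T$ with $|T|\ge n$. No large vertex lies above another, since the only generators with output $x_j$ are $0$ and $m$.

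This non-planar tree, together with the input and output objects, determines the value of the term. Indeed, $m$ is commutative. At a large vertex, the branch whose leaves have object $x_j$ enters input $j$. A leaf with object $x_j$ carries a component of $\gamma_J$ exactly when the output is $y$ and the leaf lies above no large vertex.

Evaluate at the complete hypergraph in $H_n(J)$. The edges of the result are the $n$-sets of leaves that enter a large vertex through distinct branches. Its connected components with more than one point are thus the leaf sets of the large vertices. So these sets are the same for $t$ and $t'$. If $\mathcal T\subseteq\mathbf{Seq}_2^a$, then associativity shows that these sets already determine the value, and Step 3 is proved.

Otherwise $\mathcal T=\mathbf{Seq}_2$, $n=3$, and $m$ is not associative in $E$. The three bracketings $(ab)c$, $(ac)b$, $(bc)a$ are then distinct in $E$, since equality of two would by symmetry give equality of all.

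The value in $H_3$ shows which triples of leaves meet at a single vertex through three branches. On any other triple, evaluation at an element of $E(J)$ has as its face the bracketing induced by the tree. Hence the trees of $t$ and $t'$ induce the same tree on every triple.

It follows that the two trees are equal, by a familiar fact from phylogenetics (see [SS]). Explicitly, a set $A$ of at least two leaves is the leaf set of a vertex exactly when all distinct $a,a'\in A$ and $b\notin A$ induce $(aa')b$.

**Step 4: $\mathcal S=\mathcal T$.** Let $Z\in\mathcal T$. By Steps 2 and 3, every arrow of $Z$ with input set $J$ is the image of $\gamma_J$ under a functor $K_J\to Z$. This functor is unique, because functors between members of $\mathbf{Seq}_2$ preserve $0$ and $m$.

So $RZ\to Z$ is bijective on arrows of every arity. It is also bijective on objects, which correspond to nullary arrows. Hence $Z\in\mathcal S$.

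Together with Section 3, Lemma 4 and Proposition 5, this proves the classification.

**The smashing members.** The operads $\eta$ and $U$ are idempotent, the latter because interchanging constants are equal. So is $\mathrm{Com}$, by [P]. They give $\mathbf{sMlt}$, $\mathbf{Seq}_1$ and $\mathbf{Seq}$.

Conversely, if $\mathcal S$ is smashing then $L=E\otimes-$. If $E$ is neither $\eta$ nor $U$, Lemma 4 shows that every $E\otimes X$ has a central unital magma. It is then sequential by Pisani's theorem, so $\mathcal S=\mathbf{Seq}$. ∎

*Proof of the Corollary.* A full subcategory of a locally presentable category closed under limits and filtered colimits is reflective and locally presentable [AR, Theorem 2.48]. If it is closed under all colimits, the adjoint functor theorem makes it coreflective. Closure under powers and copowers makes both adjunctions 2-adjunctions. So the closure belongs to the chain. Conversely, every member of the chain has all four closure properties. ∎

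## 7. Proof of Theorem B

Cartesian multicategories are many-sorted algebraic theories, and those with one object are Lawvere theories. In this section $\eta$ and $C_n$ denote the free cartesian multicategories on an object and on an $n$-ary arrow. We use the closed monoidal structure of [P, §4].

For a theory $T$, a functor $T\otimes X\to Y$ is a functor $F:X\to Y$ with a $T$-structure on $Fx$ for each $x$, such that every $Fg$ is a homomorphism. For an arrow with several inputs, this means that it interchanges with the operations of $T$.

Let $\mathcal S\subseteq\mathbf{fpMlt}$ be bireflective, and put $E=L\eta$. Lemma 3 holds with the same proof.

For a list $\mathbf x=(x_1,\dots,x_n)$ in $X$, let $X[\mathbf x]$ be $X$ with one new object $p$. An arrow into $p$ is a tuple of arrows into the $x_i$, and an input $p$ stands for the inputs $x_1,\dots,x_n$. Then $X$ is full in $X[\mathbf x]$.

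Equivalently, $X[\mathbf x]$ is obtained by freely adjoining an *algebraic product* in the sense of [P, §4]. This consists of arrows $\pi_i:p\to x_i$ and $u:x_1,\dots,x_n\to p$ with
$$\pi_iu(a_1,\dots,a_n)=a_i,\qquad u(\pi_1a,\dots,\pi_na)=a.$$
Indeed, these equations force the stated description of the arrows involving $p$ in any target.

**Step 1: if $X\in\mathcal S$ and $n\ne1$, then $X[\mathbf x]\in\mathcal S$.** Let $D$ be the coproduct of $n$ copies of $E$, with objects $\mathbf e=(e_1,\dots,e_n)$. The presentation gives $X[\mathbf x]=X\sqcup_D D[\mathbf e]$. So it suffices to show that $D[\mathbf e]\in\mathcal S$.

For $n=0$, $D[\mathbf e]$ is terminal. Consequently $E^+=E[()]$ lies in $\mathcal S$. Call its objects $e$ and $1$.

For $n\ge2$, consider in $(E^+)^n$ the objects $e_i$ having $e$ in position $i$ and $1$ elsewhere. An arrow from a list of these objects to $e_i$ is an operation of $E$ in the inputs equal to $e_i$. So they span a copy of $D$. Their algebraic product is $(e,\dots,e)$. Thus $D[\mathbf e]$ is full in $(E^+)^n$, and it lies in $\mathcal S$.

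**Step 2: every arrow in a member $X$ of $\mathcal S$ is a homomorphism.** Unary arrows are covered by Lemma 3. Any other arrow $g:\mathbf x\to y$ factors in $X[\mathbf x]\in\mathcal S$ as $\bar g u$ with $\bar g$ unary.

The $\pi_i$ are homomorphisms, so $p$ carries the product $E$-structure and $u$ is a homomorphism. So is $\bar g$, and hence so is $g$.

**Step 3: $E\otimes X\in\mathcal S$ for every $X$.** The functor $E\otimes-$ preserves colimits, so it suffices to treat $X=\eta$ and $X=C_n$. We have $E\otimes\eta=E$, and $E\otimes C_1$ is the copower of $E$ by $[1]$.

For $n\neq1$, glue the source of $E\otimes C_1$ to the object $p$ of $D[\mathbf e]$, along $E$. This gives $W\in\mathcal S$. A functor out of $W$ consists of $n$ algebras for $E$, an algebraic product of them, and a homomorphism from that product to another $E$-algebra. Hence $W\cong(E\otimes C_n)[\mathbf x]$. Its full sub-multicategory $E\otimes C_n$ lies in $\mathcal S$.

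**Conclusion.** By Lemma 3 and Step 2, every functor from $X$ to a member of $\mathcal S$ extends uniquely along $X\to E\otimes X$. By Step 3 this map is the reflection. Taking $X=E$ shows that $E$ is idempotent, so $\mathcal S$ is smashing.

Conversely, an idempotent theory defines a smashing subcategory, from which it is recovered as $L\eta$.

Finally, we use three facts from [P, §4]: preadditive categories are the sequential cartesian multicategories, they form a smashing subcategory, and $\otimes$ restricts to their usual tensor product. So $\mathcal S$ consists of preadditive categories exactly when $E$ is a rig $A$. Idempotence then says that $A\to A\otimes_{\mathbb N}A$ is bijective. ∎
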